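\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\Prob}{\mathsf{StationaryMatching}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\Rand}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{The Complexity of Approximately Optimal Matching\\ in Stationary Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
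We study a centralized market in which workers arrive by Poisson processes and abandon at exponential rates, while jobs arrive by Poisson processes and must be served at once or lost. Several papers give constant-factor approximations to the optimal online policy for this \emph{stationary bipartite matching} problem, but it has been open whether the problem is $\mathsf{APX}$-hard, or even $\NP$-hard. We settle both questions. We first show that approximating the optimal long-run reward within a factor of $194/195+\eps$ is $\NP$-hard, even when all worker types have the same arrival and abandonment rates. The problem remains $\mathsf{APX}$-hard if, in addition, every match has reward one. We then show that, with heterogeneous rates, approximation within some constant factor is $\PSPACE$-hard. Our proofs bound every policy by a first-best relaxation based on flow balance, and nearly attain that bound by running star-shaped submarkets with a threshold rule. For the $\PSPACE$ result, we recover the order of moves in a game against nature from a hierarchy of time scales. Finally, we show that the best static priority policy is $\NP$-hard to approximate within $13/14+\eps$.
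\end{abstract}

\section{Introduction}\label{sec:intro}

Ride-hailing services, marketplaces for on-demand work, and organ allocation programs all keep one side of their market waiting. Drivers, workers, and patients join continually and may leave without notice, while rides, tasks, and organs have to be assigned when they appear. The platform therefore faces the same choice over and over: use a waiting agent now, or hold that agent for a better opportunity and risk an abandonment. Even when every rate is known, the best choice can depend on the lengths of all queues at once. How close to the best policy can a platform get with a polynomial amount of computation?

The standard model for this question is \emph{stationary bipartite matching}. There are finitely many types of workers and jobs, arrivals are Poisson, patience is exponential, and the objective is long-run average reward (see Section~\ref{sec:model}). \citet{AS22} gave a $(1-1/e)$-approximation to the optimal online policy, and \citet{AAPS24} went beyond that ratio. The latter paper also points out that it is unknown whether the problem is $\NP$-hard or $\mathsf{APX}$-hard. To our knowledge, no hardness result for it has appeared since. Thus an approximation scheme, or even an exact polynomial-time algorithm, had not been ruled out.

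We rule out both, assuming $\mathsf{P}\ne\NP$. Approximating the optimal reward within $194/195+\eps$ is $\NP$-hard even if all worker types have the same arrival and abandonment rates. A constant gap remains when the platform only wants to maximize the number of matches (see Theorem~\ref{thm:np}). When the rates may differ, approximation within some constant factor is $\PSPACE$-hard (see Theorem~\ref{thm:pspace}).

Our approach has parallels with the work of \citet{ILMW21} on designing search in decentralized markets. They bound every design by a \emph{first-best} problem that keeps little more than flow balance. They then recover a constant fraction of that bound from disjoint \emph{star-shaped} submarkets run by thresholds. The two directions of our reduction resemble these two steps. A first-best bound gives soundness, because it holds for every policy, however adaptive. The stars give completeness, because their steady state can be computed. We borrow their \emph{switch types}, adapted from \citet{CG10}, which compete with the constraints of a formula for the supply of each literal.

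The hardness theorem of \citet{ILMW21} does not itself transfer. In their continuum model the discrete choice is created by agents' incentives, and without incentives their problem is a linear program. Our platform faces no incentive constraints, so the discrete choice needs another source. We find it in the cost of keeping a queue nonempty. A worker held in reserve may abandon, which forfeits a match with a switch job, so reserves have a linear price. Their benefit is a coverage function, since a job needs only one available neighbor. The platform must decide which queues to keep stocked (see Section~\ref{sec:examples}).

For $\PSPACE$-hardness there is a further obstacle. The known reduction for finite-horizon matching \citep{PPSW21} encodes the rounds of a game in a prescribed order of arrivals, and a stationary market has no such order. We instead place the rounds on different time scales. A reserve can be released quickly, but it can be rebuilt only as fast as workers arrive. A slow queue therefore cannot track a fast random signal, whereas a fast queue can track a slow one. At a typical instant, the state of the market looks like a complete play of the game.

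Section~\ref{sec:further} extends these results to computing policies, to markets in which both sides wait, and to static priority policies.

\subsection{Related Work}

Our results connect three lines of research.

\paragraph{Dynamic Matching with Abandonment.}
The model goes back to \citet{CILLN20} and \citet{AS22}, who allow general graphs and patience on both sides. \citet{KSSW22} and \citet{PW24} study the bipartite version as a stationary prophet inequality. Against an omniscient benchmark, no policy can guarantee more than $1/2$ \citep{KSSW22}. \citet{AS25} attain this ratio under homogeneous abandonment rates, and \citet{ANNS26} obtain optimal guarantees using static priority policies. The barrier of $1/2$ is informational and says nothing about competing with the optimal \emph{online} policy. For that benchmark, besides the ratios mentioned above, \citet{AAS25} give a fully polynomial-time approximation scheme when the number of queues is constant. Our results show that no such scheme exists for an arbitrary number of queues unless $\mathsf{P}=\NP$.

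\paragraph{Complexity of Online Policies.}
The closest hardness result is due to \citet{PPSW21}. They prove $\PSPACE$-hardness of approximation for online matching with a fixed offline side and time-dependent arrival distributions. Like them, we start from the stochastic satisfiability problem of \citet{CFLS97}, and like them we need to work around negated random literals. \citet{TY26} study the hardness of online stochastic matching and related finite-horizon problems. In our setting, by contrast, the offline side renews itself and there is no horizon. \citet{PT99} prove hardness for the control of queueing networks and restless bandits, where the reduction is free to design routes or transitions. Here every queue has the same simple dynamics. Separating time scales is a classical tool for \emph{simplifying} controlled Markov chains \citep{PK81}; we use it to encode alternation.

\paragraph{Steady-State Market Design.}
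\citet{ILMW21} give a $4$-approximation for choosing meeting rates among strategic agents, and show hardness within $24/23-\eps$. Their reduction, like that of \citet{CG10} for budgeted allocation, starts from the theorem of \citet{Hastad01}. So does our $\NP$-hardness proof. Those papers optimize a static design, while our soundness argument must also cover policies that react to the state and the history of the market.

\section{Model}\label{sec:model}

This section describes the market, following \citet{AAPS24}. We call their offline and online nodes workers and jobs.

\subsection{Workers, Jobs, and Dynamics}

There are finite sets $I$ of worker types and $J$ of job types. The market is empty at time $0$. All arrival processes and patience times are independent.
\begin{description}
\item[Workers.] Type $i$ workers arrive by a Poisson process of rate $\lambda_i$. Each has an exponential patience of rate $\mu_i$ and abandons if it is still unmatched when its patience ends.
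\item[Jobs.] Type $j$ jobs arrive by a Poisson process of rate $\gamma_j$. Each is matched on arrival to a waiting worker or is lost.
\end{description}
A worker is \emph{present} from its arrival until its patience ends, whether or not it has been matched. It is \emph{available} if it is present and unmatched. Let $Q_i(t)$ be the number of available type $i$ workers, and let $S(t)=\{i:Q_i(t)>0\}$. The number of present type $i$ workers is Poisson with mean at most $\lambda_i/\mu_i$, and it bounds $Q_i(t)$ under every policy.

\subsection{Rewards and Policies}

Matching types $i$ and $j$ earns $r_{ij}\ge0$. The \emph{neighbors} of $j$ are the types in $N_j=\{i:r_{ij}>0\}$. In our constructions, all unspecified rewards are zero. A \emph{policy} may be randomized and may use the entire past, but it sees neither future arrivals nor remaining patience. Its \emph{gain} is
\[
\liminf_{T\to\infty}\frac1T\,\E[\text{reward earned in }[0,T]],
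\]
and $\OPT$ is the supremum of the gain over all policies.

\section{The Platform's Control Problem}\label{sec:control}

We first record the constraints that every policy obeys. We then state the computational problem and illustrate where its difficulty comes from.

\subsection{Flow Constraints}

Fix a policy and a horizon $T$. For a process $Z$, write $\avg{Z}=\frac1T\int_0^T\E[Z(t)]\,dt$. Let $x_{ij}$ be the expected number of $(i,j)$ matches in $[0,T]$, divided by $T$. The following standard facts are proved in Appendix~\ref{app:flow}.

\begin{lemma}[Flow Constraints]\label{lem:flow}
For every policy, every $T>0$, and all types $i$ and $j$,
\begin{align}
\sum_{j'}x_{ij'}+\mu_i\avg{Q_i}&\le\lambda_i,\label{eq:balance}\\
\sum_{i'\in N_j}x_{i'j}&\le\gamma_j\avg{\one[N_j\cap S\neq\emptyset]}.\label{eq:service}
\end{align}
The slack in \eqref{eq:balance} is at most $\lambda_i/(\mu_iT)$. Equality holds in \eqref{eq:service} if type $j$ jobs are matched to a neighbor whenever one is available.
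\end{lemma}

\subsection{Optimal Stationary Matching}

An instance of $\Prob$ lists the rates and rewards as rational numbers in binary. For $\alpha\le1$, an \emph{$\alpha$-approximation} is a number in $[\alpha\,\OPT,\OPT]$.

Our instances have two kinds of jobs. \emph{Switch} jobs are plentiful and give each worker an opportunity cost. Each \emph{cover} type $j$ has a weight $w_j$, and the cover types together define the function
\begin{equation}\label{eq:f}
f(S)=\sum_{j\text{ cover}}w_j\,\one[N_j\cap S\ne\emptyset],\qquad S\subseteq I.
\end{equation}

\subsection{Illustrative Examples: Reserves and Cuts}\label{sec:examples}

The next two examples give intuition only; the proofs do not depend on them.

\begin{example}[A Star-Shaped Market]
Take one worker type with $\lambda=\rho$ and $\mu=1$. Add a very frequent switch type with reward $1$, and a rare cover type with rate $\beta$ and reward $w/\beta$. Giving every worker to the switch earns about $\rho$. Suppose instead that the platform holds one worker in reserve for cover jobs. The reserve is then filled about a $\rho/(\rho+1)$ fraction of the time. While filled, it earns $w$ per unit time and loses $1$ per unit time through abandonment. For large $\rho$, the platform can in effect rent a nonempty queue at price $1$.
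\end{example}

\begin{example}[Cannibalization]
Now let two such worker types share one cover type of weight $2$. Keeping the set $S$ of queues nonempty has net benefit $2\cdot\one[S\neq\emptyset]-|S|$. This is $1$ if exactly one queue is stocked and $0$ otherwise, since each reserve destroys the value of the other. Averaged over the edges of a regular graph, it measures the size of the cut defined by $S$.
\end{example}

\section{Hardness of Approximation}\label{sec:hardness}

We now state our main results.

\begin{theorem}[Identical Workers]\label{thm:np}
Approximating $\Prob$ is $\NP$-hard in each of the following cases.
\begin{enumerate}
\item Within $194/195+\eps$, for any $\eps>0$, when $\lambda_i=15$ and $\mu_i=1$ for all $i$ and the positive rewards take two constant values.
\item Within $0.9994$, when $\lambda_i=45$ and $\mu_i=1$ for all $i$ and every positive reward equals $1$.
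\end{enumerate}
In both cases, all rates and their reciprocals are polynomially bounded.
\end{theorem}

\begin{theorem}[Heterogeneous Workers]\label{thm:pspace}
There is a constant $\delta>0$ such that approximating $\Prob$ within $1-\delta$ is $\PSPACE$-hard, even when each job type has at most three neighbors.
\end{theorem}

Both proofs have the same three steps.
\begin{description}
\item[Building the market.] Literals become worker types and clauses become cover types. Switch types put a price on holding a literal.
\item[Bounding the first-best.] By Lemma~\ref{lem:flow}, any policy earns at most a known constant plus the average of $f(S(t))$ minus the price of $S(t)$. We bound this quantity state by state.
\item[Running star-shaped submarkets.] Given a good assignment or strategy, the platform reserves one worker for each true literal and releases the rest to the switch.
\end{description}

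\subsection{Markets with Identical Workers}\label{sec:np}

We reduce from linear equations over $\mathbb{F}_2$.

\begin{theorem}[\citealp{Hastad01}]\label{thm:hastad}
Fix $\eps>0$. Given equations over $\mathbb{F}_2$, each in exactly three distinct variables, it is $\NP$-hard to distinguish \emph{yes-instances}, in which some assignment satisfies at least a $1-\eps$ fraction of the equations, from \emph{no-instances}, in which every assignment satisfies at most a $1/2+\eps$ fraction.
\end{theorem}

A duplication argument in the style of \citet{Trevisan01} makes the variables interchangeable (see Appendix~\ref{app:regular}).

\begin{lemma}[Regular Instances]\label{lem:regular}
Theorem~\ref{thm:hastad} also holds for systems on $n$ variables with rational weights $\omega_e\ge n^{-3}$, where fractions are measured by weight and the equations containing each variable have total weight exactly $1$. We may take $n$ larger than any given constant.
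\end{lemma}

In such a system the total weight is $n/3$.

\subsubsection{Building the Market}

Fix positive rational constants $\rho$, $\beta$, and $R$ with $\theta:=R\beta/(1+\beta)\le1$. Put
\[
h=\frac{11}{3},\qquad a=\frac{\rho}{\rho+1+\beta h}.
\]
\begin{description}
\item[Workers.] For each variable $v$ and bit $b$ there is a \emph{literal} type $(v,b)$, with arrival rate $\rho$ and abandonment rate $1$.
\item[Cover jobs.] Each variable $v$ has a \emph{pair} type of weight $1$, with neighbors $(v,0)$ and $(v,1)$. Each equation $e$ has four \emph{clause} types of weight $2\omega_e$, one for each triple $(y_v)_{v\in e}$ that violates $e$. The neighbors of that type are the three literals $(v,1-y_v)$. A cover type of weight $w_j$ has rate $\beta w_j$ and reward $R$.
\item[Switch jobs.] One switch type has rate $\gamma=n\rho(1+a)$ and reward $1$ with every worker type.
\end{description}
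The clause types are the usual encoding of a parity constraint by four disjunctions. We will show that $\OPT/n$ is essentially at most $G_0$ on no-instances and at least $G_1$ on yes-instances, where
\begin{equation}\label{eq:G}
G_0=(1-\theta)\rho(1+a)+\theta\Bigl(2\rho+\frac73\Bigr),\qquad G_1=\rho(1+a)+R\beta ha.
\end{equation}

\subsubsection{The First-Best Bound}

A set $S$ may contain both literals of a variable, or neither. The next lemma shows that this freedom does not help.

\begin{lemma}[Value of a Set of Reserves]\label{lem:pointwise}
Every $S\subseteq I$ satisfies $f(S)-|S|\le 8n/3$. On a no-instance, $f(S)-|S|\le(7+2\eps)n/3$.
\end{lemma}

\begin{proof}
Let $s_{v,b}=\one[(v,b)\in S]$. Let $k_v=2-s_{v,0}-s_{v,1}$ count the missing literals of $v$, and let $\sigma_v=s_{v,0}-s_{v,1}$. If equation $e$ has right-hand side $b_e$, the number of its clause types with no neighbor in $S$ is
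\[
\sum_{y\in\{0,1\}^e}\frac{1-(-1)^{b_e+\sum_v y_v}}{2}\prod_{v\in e}(1-s_{v,1-y_v})
=\frac12\Bigl(\prod_{v\in e}k_v-(-1)^{b_e}\prod_{v\in e}\sigma_v\Bigr).
\]
The pair type of $v$, less the number of literals of $v$ in $S$, contributes $-\one[k_v=0]$ to $f(S)-|S|$. Since each variable has total weight $1$,
\[
f(S)-|S|=\sum_e\omega_e\Bigl(8-\prod_{v\in e}k_v-\sum_{v\in e}\one[k_v=0]+(-1)^{b_e}\prod_{v\in e}\sigma_v\Bigr).
\]
In each equation, either some $k_v$ is zero or the product of the $k_v$ is at least $1$. Hence
\[
f(S)-|S|\le\frac{7n}{3}+\sum_e\omega_e(-1)^{b_e}\prod_{v\in e}\sigma_v .
\]
The last sum is multilinear in $\sigma\in[-1,1]^n$, so its maximum is attained at a point $\sigma_v=(-1)^{y_v}$ with $y\in\{0,1\}^n$. There it equals the weight that $y$ satisfies minus the weight that $y$ violates. This is always at most $n/3$, and it is at most $2\eps n/3$ on a no-instance.
\end{proof}

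\begin{proposition}[First-Best Bound]\label{prop:firstbest}
For every policy and horizon $T$, the expected reward per unit time is at most
\begin{equation}\label{eq:firstbest}
(1-\theta)\gamma+2\theta\rho n+\theta\,\avg{f(S)-|S|}.
\end{equation}
In particular, $\OPT\le(G_0+\eps)n$ on a no-instance.
\end{proposition}

\begin{proof}
Let $X$ and $Y$ be the expected numbers of positive-reward matches per unit time made by switch jobs and cover jobs, respectively. Lemma~\ref{lem:flow} gives
\[
X\le\gamma,\qquad X+Y\le2\rho n-\avg{|S|},\qquad Y\le\beta\avg{f(S)}.
\]
Multiply these by the nonnegative numbers $1-\theta$, $\theta$, and $R-\theta$, and add. The left side becomes the reward $X+RY$. Since $(R-\theta)\beta=\theta$, the right side becomes \eqref{eq:firstbest}. The last claim follows from Lemma~\ref{lem:pointwise}.
\end{proof}

\subsubsection{Running Star-Shaped Submarkets}

\begin{proposition}[Star-Shaped Policy]\label{prop:stars}
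On a yes-instance,
\[
\OPT\ge G_1n-(1+R)\beta\eps n-(\rho+4)\sqrt n .
\]
\end{proposition}

\begin{proof}
Fix an assignment $y^*$ that violates weight at most $\eps n/3$, and call the literals $(v,y^*_v)$ \emph{true}. The policy keeps one \emph{slot} for each true literal and one common \emph{pool}.
\begin{itemize}
\item A worker of a true literal enters its slot if the slot is empty. All other workers enter the pool. Workers never move between the two.
\item A cover job picks one of its true neighbors uniformly at random, if it has any. It is matched if that slot is filled, and is lost otherwise.
\item A switch job is matched to any worker in the pool, if there is one.
\end{itemize}
Thus each slot is the center of its own star, and the pool with the switch forms one more submarket.

\paragraph{The slots.}
If $y^*$ satisfies $e$, the four clause types of $e$ have $1,1,1,3$ true neighbors, and they send weight $2\omega_e(1+\frac13)$ to each of the three slots. If $y^*$ violates $e$, they have $0,2,2,2$ true neighbors, and they send weight $2\omega_e$ to each. Let $h_v$ be the total weight sent to slot $v$, including the pair type. Then
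\begin{equation}\label{eq:loads}
h_v\le 1+\frac83=h,\qquad\sum_v(h-h_v)\le\frac23\eps n\le\eps n.
\end{equation}
By Poisson splitting, the slots are independent two-state chains. Slot $v$ fills at rate $\rho$ and empties at rate $1+\beta h_v$. Its stationary probability of being filled is $a_v=\rho/(\rho+1+\beta h_v)$, which satisfies
\begin{equation}\label{eq:av}
0\le a_v-a\le\beta(h-h_v)/\rho .
\end{equation}
Cover jobs are therefore matched at the long-run rate
\begin{equation}\label{eq:Y}
Y=\sum_v\beta h_va_v\ge\beta a(h-\eps)n.
\end{equation}

\paragraph{The pool.}
Let $H$ be the number of filled slots and $P$ the size of the pool. The pool gains a worker at rate $A=\rho(n+H)$ and loses one at rate $P+\gamma\one[P>0]$. The slots and $P$ together form an irreducible Markov chain, and $P$ is dominated by a Poisson variable of mean $2\rho n$. Hence the chain has a stationary law with all moments finite, and long-run averages agree with stationary expectations.

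The stationary drift of $P$ is zero. So the rate at which switch jobs are matched is
\[
X=\gamma\Pr[P>0]=\E A-\E P.
\]
The stationary drift of $P^2$ is also zero, which gives
\[
0=\E\bigl[A(2P+1)-(P+\gamma\one[P>0])(2P-1)\bigr]=2\E[P(A-\gamma)]-2\E P^2+2\E A .
\]
Using $2P(A-\gamma)\le P^2+(A-\gamma)^2$, we obtain $\E P^2\le\E(A-\gamma)^2+2\E A$.

By \eqref{eq:loads} and \eqref{eq:av}, we have $0\le\E A-\gamma\le\beta\eps n$. Independence of the slots gives $\operatorname{Var}A\le\rho^2n/4$, and $\E A\le2\rho n$. Therefore
\[
\E P\le\sqrt{(\beta\eps n)^2+\rho^2n/4+4\rho n}\le\beta\eps n+(\rho+4)\sqrt n .
\]
It follows that $X\ge\gamma-\beta\eps n-(\rho+4)\sqrt n$. Together with \eqref{eq:Y}, this bounds the gain $X+RY$ as claimed.
\end{proof}

\paragraph{Completing the Proof of Theorem~\ref{thm:np}.}
Take $\eps$ small and $n$ large. By Propositions~\ref{prop:firstbest} and~\ref{prop:stars}, an $\alpha$-approximation distinguishes yes-instances from no-instances whenever $\alpha>G_0/G_1$. Substituting $R\beta=\theta(1+\beta)$ and $\rho(1-a)=a(1+\beta h)$ in \eqref{eq:G} gives
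\[
G_1-G_0=\theta\Bigl(-\rho(1-a)-\frac73+(1+\beta)ha\Bigr)=\frac{\theta(8a-7)}{3}.
\]
For part~1, take $\rho=15$ and $R=(1+\beta)/\beta$, so that $\theta=1$ and $G_0=97/3$. As $\beta\to0$ we have $a\to15/16$ and $G_1-G_0\to1/6$. Hence $G_0/G_1\to194/195$, and a small constant $\beta$ suffices.

For part~2, take $\rho=45$, $R=1$, and $\beta=6/11$. Then $\theta=6/17$, $a=15/16$, $G_1=1425/16$, and $G_1-G_0=1/17$. Hence $G_0/G_1=1-16/24225<0.9994$. \qed

\subsection{Markets with Separated Time Scales}\label{sec:pspace}

An instance of \emph{maximum stochastic satisfiability} has $m$ clauses, each with one to three literals, over ordered variables $1,\dots,n$. Each variable is either \emph{chosen} or \emph{random}. The variables are set in order: a player who sees all earlier values sets the chosen ones, and fair coins set the random ones. Let $\sat(y)$ count the clauses satisfied by an assignment $y$, and let $\val$ be the largest expected value of $\sat$ that the player can achieve. Playing at random shows that $\val\ge m/2$.

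\begin{theorem}[\citealp{CFLS97}; see also \citealp{PPSW21}]\label{thm:cfls}
There is a constant $\alpha<1$ such that computing a number in $[\alpha\val,\val]$ is $\PSPACE$-hard.
\end{theorem}

\subsubsection{Building the Market}

Let $\Rand$ be the set of random variables. Let $d_v$ be the number of clauses that contain $v$; we discard unused variables, so $d_v\ge1$. Put $D=\sum_vd_v\le3m$. Take $\alpha$ rational, and set
\[
\eta=\frac{1-\alpha}{8},\qquad K=\Bigl\lceil\frac{72}{\eta}\Bigr\rceil,\qquad L=\Bigl\lceil\frac{110\,n^2K}{\eta}\Bigr\rceil .
\]
Note that $K$ is a constant. Let $\kappa\in(0,1)$ be a rational number within $1/L$ of $\ln2$, so that $p=1-e^{-\kappa}$ is within $1/L$ of $1/2$.
\begin{description}
\item[Workers.] Each variable $v$ has literal types $(v,0)$ and $(v,1)$, with abandonment rate $\mu_v=L^{4v}$ and arrival rate $K\mu_v$. Each $v\in\Rand$ also has a \emph{coin} type $o_v$, with abandonment rate $\nu_v=L^{4v-2}$ and arrival rate $\kappa\nu_v$.
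\item[Cover jobs.] Each clause has a type of weight $1$ whose neighbors are the literals satisfying it. Each variable has a pair type of weight $3d_v$, with neighbors $(v,0)$ and $(v,1)$. Each $v\in\Rand$ has two \emph{copy} types: one of weight $2d_v$ with neighbors $o_v$ and $(v,0)$, and one of weight $d_v$ with the single neighbor $(v,1)$. All cover types have the same rate, and these rates sum to $1/L$. The reward of cover type $j$ is $w_j/\gamma_j$.
\item[Switch jobs.] Each literal $(v,b)$ has its own switch type, with rate $L^2K\mu_v$ and reward $3d_v/\mu_v$ for that literal only.
\end{description}
All these numbers have polynomially many bits. Let $c(S)=\sum_{(v,b)\in S}3d_v$ be the price of the literals in $S$; coins are free. Finally, let
\[
B=6KD+\frac52\sum_{v\in\Rand}d_v .
\]

\begin{proposition}[Value of the Market]\label{prop:value}
$|\OPT-B-\val|\le\eta m$.
\end{proposition}

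We prove the upper and lower bounds on $\OPT$ in turn.

\subsubsection{The First-Best Bound}

Fix any policy. By \eqref{eq:balance}, the switch type of $(v,b)$ earns at most $3d_v(K-\avg{Q_{(v,b)}})$ per unit time. By \eqref{eq:service}, cover jobs earn at most $\avg{f(S)}$. So the reward per unit time is at most
\begin{equation}\label{eq:firstbest2}
6KD+\avg{f(S)-c(S)}.
\end{equation}

We read an assignment off the state. For $v\in\Rand$, let $z_v(t)$ indicate that some worker of type $o_v$ is \emph{present}. The policy has no influence on this bit. Define
\[
\xi_v(t)=\begin{cases}z_v(t)&\text{if }v\in\Rand,\\ \one[(v,1)\in S(t)]&\text{otherwise.}\end{cases}
\]
The pair and copy types make it unprofitable for the reserves to deviate from this assignment. The proof of the next lemma is in Appendix~\ref{app:decode}.

\begin{lemma}[Decoding a State]\label{lem:decode}
At every time, $f(S)-c(S)\le\sat(\xi)+\sum_{v\in\Rand}d_v(2+z_v)$.
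\end{lemma}

The main step is to show that $\xi$ is, on average, no better than a legal play of the game. The policy does observe the fast coins when it manages the slow queues. However, it cannot change a slow queue often enough to make use of them.

\begin{lemma}[Slow Queues Cannot Track Fast Coins]\label{lem:track}
For every policy,
\[
\limsup_{T\to\infty}\avg{\sat(\xi)}\le\val+5n^2Km/L .
\]
\end{lemma}

\begin{proof}
Let $V_v(y_1,\dots,y_v)\in[0,m]$ be the value of the game after the first $v$ variables have been set. Then $V_0=\val$ and $V_n=\sat$. We bound the increments $V_v(\xi_{\le v})-V_{v-1}(\xi_{<v})$.

If $v$ is chosen, the increment is at most zero, because $V_{v-1}$ is a maximum over the two values of $v$. If $v$ is random, the increment is
\[
\Bigl(z_v-\frac12\Bigr)\,g(\xi_{<v}),\qquad\text{where } g(\cdot)=V_v(\cdot,1)-V_v(\cdot,0)\in[-m,m].
\]
Let $\Delta=L^{-(4v-3)}$, so that $\nu_v\Delta=L$. For $t\ge\Delta$, let $z'(t)$ indicate that some type $o_v$ worker who arrived in $(t-\Delta,t]$ is present at time $t$. The expected number of older workers of that type who are still present is at most $\kappa e^{-L}$. Also, $\Pr[z'(t)=1]=1-\exp(-\kappa(1-e^{-L}))$. Hence
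\[
\Pr[z'(t)\ne z_v(t)]\le e^{-L},\qquad\Bigl|\Pr[z'(t)=1]-\frac12\Bigr|\le e^{-L}+\frac1L .
\]
The vector $\xi_{<v}(t-\Delta)$ is determined by the arrivals up to time $t-\Delta$, the patience of those workers, and the policy's random seed. It is therefore independent of $z'(t)$. Replacing first $z_v(t)$ by $z'(t)$, and then $\xi_{<v}(t)$ by $\xi_{<v}(t-\Delta)$, gives
\begin{equation}\label{eq:increment}
\E\Bigl[\Bigl(z_v(t)-\frac12\Bigr)g(\xi_{<v}(t))\Bigr]\le m\Bigl(2e^{-L}+\frac1L+\Pr[\xi_{<v}(t)\ne\xi_{<v}(t-\Delta)]\Bigr).
\end{equation}

Each coordinate $u<v$ of $\xi$ depends on one worker type, whose arrival rate is at most $KL^{4v-4}$. Each worker changes that coordinate at most twice: once on arriving, and once on ceasing to be available (for a literal) or present (for a coin). So $\xi_{<v}$ changes at most $2nKL^{4v-4}T$ times in expectation during $[0,T]$. Each change lies in the window $(t-\Delta,t]$ for a set of times $t$ of measure at most $\Delta$. Thus
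\[
\frac1T\int_\Delta^T\Pr[\xi_{<v}(t)\ne\xi_{<v}(t-\Delta)]\,dt\le2nKL^{4v-4}\Delta=\frac{2nK}{L}.
\]
Times $t<\Delta$ contribute $O(1/T)$ to the average. By \eqref{eq:increment}, the limiting average of the increment is at most $m(3+2nK)/L\le5nKm/L$. Summing over $v$ proves the lemma.
\end{proof}

We have $\avg{z_v}\le p\le1/2+1/L$. Combining this with \eqref{eq:firstbest2} and Lemmas~\ref{lem:decode} and~\ref{lem:track} yields
\begin{equation}\label{eq:upper}
\OPT\le B+\val+8n^2Km/L\le B+\val+\eta m .
\end{equation}

\subsubsection{Running Star-Shaped Submarkets}

For the lower bound, the platform plays an optimal strategy for the game against the current coins. It can keep track of the bits $z_v(t)$ as follows. Whenever it matches a coin worker, it starts an exponential timer of rate $\nu_v$ that stands in for the worker's remaining patience. By memorylessness, we may regard this timer as the remaining patience itself, which affects nothing else.

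Let $\xi^*(t)$ be the play of a fixed optimal strategy when the coins show $z(t)$. Thus $\xi^*_v=z_v$ for $v\in\Rand$, and every $\xi^*_v$ depends only on the coins $u\le v$. Call the literal $(v,\xi^*_v(t))$ \emph{wanted} at time $t$. The policy is the following.
\begin{itemize}
\item A switch job is matched if the queue of its literal exceeds a threshold. The threshold is $1$ for a wanted literal and $0$ otherwise.
\item A cover job is matched to a neighbor whenever one is available.
\end{itemize}
The next lemma says that the queues follow the wanted literals closely. It is proved in Appendix~\ref{app:follow}.

\begin{lemma}[Fast Queues Can Track Slow Coins]\label{lem:follow}
Under this policy, the following hold for every $v$, up to $o(1)$ terms as $T\to\infty$.
\begin{enumerate}
\item $\avg{Q_{(v,0)}+Q_{(v,1)}}\le1+2(K+1)/L$.
\item The wanted literal of $v$ is unavailable for an expected fraction of time at most $2/K$.
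\item If $v\in\Rand$, then $\avg{\one[z_v=1,\ o_v\notin S]}\le1/L$.
\end{enumerate}
\end{lemma}

We now add up the rewards, omitting $o(1)$ terms. Cover jobs take at most $1/L$ workers per unit time. By Lemma~\ref{lem:flow} and part~1, switch jobs therefore earn at least
\[
\sum_v\frac{3d_v}{\mu_v}\Bigl(2K\mu_v-\mu_v\Bigl(1+\frac{2(K+1)}{L}\Bigr)-\frac1L\Bigr)\ge6KD-3D-\frac{45Km}{L}.
\]

Cover jobs earn exactly $\avg{f(S)}$. Let $S^*(t)$ consist of the wanted literals and the coin types with $z_v(t)=1$. Then
\[
f(S^*)=\sat(\xi^*)+3D+\sum_{v\in\Rand}d_v(2+z_v).
\]
The bits $z_v(t)$ are independent, and each equals $1$ with probability tending to $p$. Their limiting joint law is within total variation distance $n/L$ of fair coins. Hence $\avg{\sat(\xi^*)}\ge\val-nm/L$ and $\avg{z_v}\ge1/2-1/L$.

Removing a literal of $v$ lowers $f$ by at most $6d_v$, and removing $o_v$ lowers it by at most $2d_v$. So parts~2 and~3 give
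\[
\avg{f(S)}\ge\val+3D+\frac52\sum_{v\in\Rand}d_v-\frac{36m}{K}-\frac{(n+9)m}{L}.
\]
Adding the two rewards, we obtain
\[
\OPT\ge B+\val-\frac{36m}{K}-\frac{55n^2Km}{L}\ge B+\val-\eta m .
\]
Together with \eqref{eq:upper}, this proves Proposition~\ref{prop:value}.

\paragraph{Completing the Proof of Theorem~\ref{thm:pspace}.}
Let $\delta=(1-\alpha)/(112K)$, and suppose that we are given $W\in[(1-\delta)\OPT,\OPT]$. Proposition~\ref{prop:value} implies $\OPT\le B+2m\le28Km$, and hence
\[
\val\ \ge\ W-B-\eta m\ \ge\ \val-2\eta m-28K\delta m\ =\ \val-\frac{(1-\alpha)m}{2}\ \ge\ \alpha\val .
\]
Thus $W-B-\eta m$ solves the problem in Theorem~\ref{thm:cfls}. Every job type in the construction has at most three neighbors. \qed

\section{Further Consequences}\label{sec:further}

We close with three extensions, all proved in Appendix~\ref{app:further}.

\subsection{Computing Policies}

The theorems above concern the optimal value. A statement about policies needs a time limit, since a long-run average ignores any finite period spent on exhaustive search. Call a policy \emph{efficient} if its decisions are computed in randomized polynomial time from the instance and the sequence of past events.

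\begin{proposition}[Efficient Policies]\label{prop:policy}
Consider either class of instances in Theorem~\ref{thm:np}, and let $\alpha$ be the corresponding factor. Unless $\NP=\mathsf{RP}$, no efficient policy guarantees expected reward at least $\alpha T\cdot\OPT$ in $[0,T]$ for some $T>0$ bounded by a fixed polynomial in the size of the instance.
\end{proposition}

\subsection{Patience on Both Sides}

In the model of \citet{CILLN20} and \citet{AS22}, every type has a finite abandonment rate, and waiting agents may be matched at any time.

\begin{proposition}[Two-Sided Waiting]\label{prop:twosided}
Theorems~\ref{thm:np} and~\ref{thm:pspace} continue to hold when jobs may also wait, with a common finite abandonment rate that is part of the input.
\end{proposition}

\subsection{Static Priority Policies}

A \emph{static priority policy} gives each job type a fixed ranking of a subset of its neighbors, and matches each job to the highest-ranked available type \citep{AS25}. Such a policy cannot hold back just one worker, so its choice is starker and the gap is larger. The reduction here is the closest to that of \citet{ILMW21}.

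\begin{proposition}[Static Priorities]\label{prop:static}
For every $\eps>0$, it is $\NP$-hard to approximate the largest gain of a static priority policy within $13/14+\eps$, even when all worker types have the same arrival and abandonment rates.
\end{proposition}

\section{Conclusion}

Abandonment makes a stationary market forget its past, so one might hope that its optimal control is easy to approximate. We have shown that it is not. Abandonment puts a price on keeping a queue nonempty, and choosing which queues to keep is already $\mathsf{APX}$-hard with identical workers and unit rewards. With heterogeneous rates, the market can carry out an entire game against nature.

Our hardness factors are far from the known approximation ratios, and we do not determine the exact threshold. The $\PSPACE$ reduction uses rates and rewards that span an exponential range, and we do not know whether polynomially bounded data suffice. We also do not show that the problem belongs to $\PSPACE$.

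\appendix

\section{Omitted Proofs from Sections~\ref{sec:control} and~\ref{sec:hardness}}

\subsection{Proof of Lemma~\ref{lem:flow}}\label{app:flow}

Each type $i$ worker who arrives by time $T$ has been matched, has abandoned, or is still available. Abandonments occur with intensity $\mu_iQ_i(t^-)$. Taking expectations and dividing by $T$ gives
\[
\lambda_i=\sum_{j'}x_{ij'}+\mu_i\avg{Q_i}+\E[Q_i(T)]/T,
\]
and $0\le\E[Q_i(T)]\le\lambda_i/\mu_i$. This proves the claims about \eqref{eq:balance}.

Type $j$ jobs that find an available neighbor arrive with intensity $\gamma_j\one[N_j\cap S(t^-)\ne\emptyset]$. Only these jobs can be matched to a neighbor, which proves \eqref{eq:service} and its equality case. \qed

\subsection{Proof of Lemma~\ref{lem:regular}}\label{app:regular}

Replace each variable $u$ that occurs in $d_u$ equations by $d_u$ copies. Replace an equation on $u,v,w$ by the $d_ud_vd_w$ equations on triples of copies, each of weight $1/(d_ud_vd_w)$. A copy of $u$ receives weight $1/d_u$ from each of $d_u$ original equations, so its total weight is $1$. Each $d_u$ is at most the new number of variables $n$, so all weights are at least $n^{-3}$.

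Giving each copy the value of its original preserves the satisfied fraction. Conversely, take any assignment to the copies, and let each original variable adopt the value of an independent uniformly random copy. The expected number of satisfied original equations equals the satisfied weight. So the two systems have the same optimal fraction. Taking disjoint duplicates of the whole system increases $n$ without changing this fraction. \qed

\subsection{Proof of Lemma~\ref{lem:decode}}\label{app:decode}

We modify $S=S(t)$ without decreasing $f-c$. First, add every coin type with $z_v=1$. The set now contains exactly those coin types, since an available worker is present.

Next, consider each variable $v$. If both of its literals are in the set, delete $(v,0)$. This lowers $c$ by $3d_v$. It lowers $f$ by at most $d_v$ through clause types and $2d_v$ through copy types, and the pair type stays covered. If neither literal is in the set, insert $(v,0)$. This raises $c$ by $3d_v$ and raises $f$ by at least $3d_v$, through the pair type.

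The resulting set contains exactly one literal $(v,y_v)$ of each variable, where $y_v=\one[(v,1)\in S(t)]$. The pair types now cancel $c$. For $v\in\Rand$, the copy types contribute
\[
2d_v\one[z_v=1\text{ or }y_v=0]+d_vy_v=d_v\bigl(2+z_v-\one[y_v\ne z_v]\bigr).
\]
Finally, $y$ and $\xi$ differ only at those $v\in\Rand$ with $y_v\ne z_v$. Hence
\[
\sat(y)\le\sat(\xi)+\sum_{v\in\Rand}d_v\one[y_v\ne z_v].
\]
Adding these contributions proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:follow}}\label{app:follow}

\paragraph{Part 1.}
Fix a literal $i=(v,b)$, and let $U=(Q_i-\one[i\text{ is wanted}])^+$. Its switch type makes matches with intensity $L^2K\mu_v\one[U>0]$, while its workers arrive at rate $K\mu_v$. So \eqref{eq:balance} gives $\avg{\one[U>0]}\le L^{-2}$. Since $U$ is dominated by a Poisson variable of mean $K$, we have $\avg{U^2}\le K^2+K$. By the Cauchy--Schwarz inequality, $\avg{U}\le(K+1)/L$. Exactly one literal of $v$ is wanted at any time, which proves part~1.

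\paragraph{Part 2.}
Let $M(t)$ indicate that the wanted literal of $v$ is unavailable. Arrivals of that literal change $M$ from $1$ to $0$ with intensity $K\mu_vM$. A switch job never empties a wanted queue. So $M$ can change from $0$ to $1$ in only three ways.
\begin{itemize}
\item The only worker in the wanted queue abandons. This has intensity at most $\mu_v$.
\item A cover job takes that worker. This has intensity at most $1/L$.
\item The value $\xi_v^*$ changes. This requires the arrival of a coin worker with index $u\le v$, or the end of such a worker's patience. It happens at most $2nL^{4v-2}T$ times in expectation during $[0,T]$.
\end{itemize}
The numbers of changes in the two directions differ by at most one. Since $L^2\ge2n+1$,
\[
K\mu_v\avg{M}\le\mu_v+\frac1L+2nL^{4v-2}+\frac1T\le2\mu_v+\frac1T .
\]

\paragraph{Part 3.}
If $z_v=1$ and $o_v\notin S$, then some type $o_v$ worker has been matched and is still present. Such matches occur with intensity at most $1/L$. After a match, the worker remains present for an expected time $1/\nu_v\le1$. So the expected number of such workers is at most $1/L$ at every time. \qed

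\section{Omitted Proofs from Section~\ref{sec:further}}\label{app:further}

\subsection{Proof of Proposition~\ref{prop:policy}}

Use the market of Section~\ref{sec:np}, with $G_0/G_1<\alpha$, $\eps$ small, and $n$ large. Call a set $S$ a \emph{witness} if $f(S)-|S|>(7+2\eps)n/3$. This condition can be checked in polynomial time, and by Lemma~\ref{lem:pointwise} a no-instance has no witness.

On a yes-instance, the assumed guarantee, Proposition~\ref{prop:stars}, and \eqref{eq:firstbest} imply
\[
\avg{f(S)-|S|}\ge(7+2\eps)n/3+c_0n
\]
for some constant $c_0>0$. Since $f(S)-|S|\le8n/3$ always holds, the market visits a witness during $[0,T]$ with probability at least $3c_0$.

The expected number of events in $[0,T]$ is polynomially bounded. By Markov's inequality, a witness therefore appears within a fixed polynomial number of events with probability at least $2c_0$. The sequence of events has rational transition probabilities. We can simulate this many events in polynomial time, up to total variation error $c_0$, and accept if a witness appears. This is an $\mathsf{RP}$ algorithm for the problem in Lemma~\ref{lem:regular}. \qed

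\subsection{Proof of Proposition~\ref{prop:twosided}}

Give every job an exponential patience of rate $\bar\mu$. The policies in our lower bounds remain feasible, since they never use a waiting job.

For the upper bounds, inequality \eqref{eq:balance} still holds, and so does the bound $X\le\gamma$. If a job is matched to a neighbor, then either a neighbor was available when the job arrived, or some worker arrived during the job's patience. The second event has probability at most $\sum_i\lambda_i/\bar\mu$. So \eqref{eq:service} holds after adding $\gamma_j\sum_i\lambda_i/\bar\mu$ to its right side. Lemmas~\ref{lem:pointwise}, \ref{lem:decode}, and~\ref{lem:track} are unaffected.

Each upper bound on $\OPT$ therefore increases by at most
\[
\frac1{\bar\mu}\Bigl(\sum_i\lambda_i\Bigr)\Bigl(\sum_{j\text{ cover}}\gamma_j\max_ir_{ij}\Bigr).
\]
In Section~\ref{sec:np}, a polynomially bounded $\bar\mu$ makes this less than $1$, which is negligible for large $n$. In Section~\ref{sec:pspace}, a value of $\bar\mu$ with polynomially many bits makes it less than $\eta m/2$. That fits within the slack of \eqref{eq:upper}. \qed

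\subsection{Proof of Proposition~\ref{prop:static}}

Start from a system given by Lemma~\ref{lem:regular}, with parameter $\eps'$. Keep the literal and cover types of Section~\ref{sec:np}, with $\rho$ a large constant. Give cover type $j$ rate $w_j$ and reward $1$. In place of the common switch type, give each literal its own switch type, with rate $\rho^2+\rho$ and reward $1/\rho$. The cover types adjacent to any one literal have total weight $5$.

Consider any static priority policy on a no-instance. Let $S_0$ be the set of literals that their own switch type does not list. By \eqref{eq:balance}, switch jobs earn at most $2n-|S_0|$. By Lemma~\ref{lem:flow}, each literal outside $S_0$ is available for at most a $\rho/(\rho^2+\rho)\le1/\rho$ fraction of the time. So cover jobs earn at most $f(S_0)+10n/\rho$. By Lemma~\ref{lem:pointwise}, the gain is at most
\[
\Bigl(\frac{13}{3}+\eps'+\frac{10}{\rho}\Bigr)n .
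\]

On a yes-instance, fix a good assignment. Let the switch types of the false literals list them, and let the other switch types list nothing. Let each cover type list its true neighbors.

The queue of a false literal is dominated by an $M/M/1$ queue with arrival rate $\rho$ and service rate $\rho^2+\rho$. Its mean length is thus at most $1/\rho$, and by Lemma~\ref{lem:flow} its switch type earns at least $1-\rho^{-2}$.

The queue of a true literal leaves the empty state at rate $\rho$ and enters it at rate at most $1+5$. It is therefore empty for at most a $6/\rho$ fraction of the time. By \eqref{eq:loads}, the cover types with a true neighbor have total weight at least $(11/3-\eps')n$. Hence the gain is at least
\[
(1-\rho^{-2})\,n+\Bigl(1-\frac6\rho\Bigr)\Bigl(\frac{11}{3}-\eps'\Bigr)n .
\]
As $\rho\to\infty$ and $\eps'\to0$, the ratio of the two bounds tends to $13/14$. \qed

\end{document}
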